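\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^\frown}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\sforce}{\Vdash^{*}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Weak diamond and finite stems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E35, 03E55}
\keywords{Weak diamond, very weak diamond, Radin forcing}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben-Neria, Garti and Hayut that the weak diamond can fail at a strongly inaccessible cardinal, from the same hypothesis. The proof computes truth in a Radin extension as a limit along finite stems. We also prove in a few lines their theorem that the very weak diamond $\Psi_\lambda$ is equivalent to $2^{<\lambda}<2^\lambda$.
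\end{abstract}

\maketitle

\section{Introduction}

Jensen's diamond $\Diamond_\lambda$, \cite{Jensen}, provides one sequence which guesses the initial segments of every subset of $\lambda$ stationarily often. Devlin and Shelah, \cite{DS}, asked for less: only one bit of information about each initial segment has to be guessed. Ben-Neria, Garti and Hayut, \cite{BGH}, relaxed the frequency of the guesses as well.

\begin{definition}[Weak and very weak diamond]
\label{defwd}
Let $\lambda$ be a cardinal of uncountable cofinality. For $c:{}^{<\lambda}2\rightarrow 2$ and $f,g\in{}^\lambda 2$, consider the set
\[\{\alpha<\lambda: c(f\uhr\alpha)=g(\alpha)\}.\]
The weak diamond $\Phi_\lambda$ says that for every $c$ there is a $g$ which makes this set stationary for all $f$. The very weak diamond $\Psi_\lambda$ says the same with ``unbounded'' in place of ``stationary''.
\end{definition}

At a successor cardinal both principles amount to $2^{<\lambda}<2^\lambda$. It is shown in \cite{BGH} that this characterization of $\Psi_\lambda$ persists at all regular uncountable cardinals. The main theorem of that paper is that $\Phi_\kappa$ can nevertheless fail at a strongly inaccessible $\kappa$. It builds on Woodin's unpublished proof that Radin forcing can destroy $\Diamond_\kappa$, an account of which appears in \cite{BN}. Later, Golshani \cite{Golshani} obtained $\neg\Phi_\kappa$ at the least inaccessible, and Ben-Neria and Zhang \cite{BNZ2} found a different method for $\neg\Diamond_\kappa$, based on overlapping extenders.

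The proof of $\neg\Phi_\kappa$ in \cite{BGH} has two parts. The first describes a function $g:\kappa\rightarrow 2$ of the extension by ground model data. The forcing is factored at each potential point of the Radin club, the value of $g$ there is reduced to a name in a smaller Radin forcing, and these names are turned into antichains of bounded size. The antichains are later evaluated using the genericity of initial segments of the generic object. The second part codes the data by one subset of $\kappa$, using $2^\kappa=2^{\kappa^+}$.

We keep the model and the coding idea of \cite{BGH}, and replace the first part by one observation, Lemma \ref{limit}. By the Prikry property, each finite stem assigns a truth value to the statement $g(\alpha)=0$. The correct value is the \emph{limit} of these values along the finite pieces of the generic sequence up to $\alpha$. So the data to be coded is just a set of finite sets, and the coloring is a limit. No smaller forcing appears, and factorization, chain conditions, antichains and the genericity of initial segments all drop out. The whole argument is Lemma \ref{limit} and the proof of Theorem \ref{mt}.

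Three classical facts about Radin forcing remain in use. To show that no difficulty has been moved into them, we prove them in Section \ref{secfacts}, where the same lemma helps to show that $\kappa$ stays inaccessible. A reader who knows these facts can skip that section. Section \ref{secvwd}, which is independent of the rest, treats $\Psi_\lambda$ without the division into cases and the appeal to $\Phi$ made in \cite{BGH}.

The closest relatives of Lemma \ref{limit} that we know are the representation of subsets of $\kappa$ by names in smaller Radin forcings, \cite[Section 2]{BNZ1}, and the analysis of stationary sets by lower parts of conditions, \cite[Section 3]{BN}. Asking what can be forced with a given stem is a standard device for Prikry type forcing. As in \cite{BGH} and \cite{Gitik}, the stronger of two conditions is the larger one.

\section{Very weak diamond and cardinal arithmetic}
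\label{secvwd}

The first half of the next proof adapts the $\omega$-step iteration of \cite{DS}. Since end segments take the place of clubs, the iteration needs no coding. The second half is Abraham's observation, essentially as in \cite{BGH}.

\begin{theorem}[Characterizing $\Psi_\lambda$]
\label{vwd}
If $\cf(\lambda)>\omega$, then $\Psi_\lambda$ holds iff $2^{<\lambda}<2^\lambda$.
\end{theorem}

\pf
Let $c$ witness $\neg\Psi_\lambda$. Passing from $g$ to $1-g$, we see that for every $g\in{}^\lambda 2$ there is $f\in{}^\lambda 2$ with $g(\alpha)=c(f\uhr\alpha)$ for all large $\alpha$. Starting from any $f_0\in{}^\lambda 2$, we can therefore choose $f_1,f_2,\dots$ and then a single $\beta<\lambda$ such that
\[f_n(\alpha)=c(f_{n+1}\uhr\alpha)\qquad(n<\omega,\ \beta\leq\alpha<\lambda).\]
By recursion on $\alpha$, these equations recover all the $f_n$ from $\la f_n\uhr\beta:n<\omega\ra$. As $\beta$ varies there are only $2^{<\lambda}$ such sequences, so $2^\lambda=2^{<\lambda}$.

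Conversely, let $b$ map ${}^{<\lambda}2$ onto ${}^\lambda 2$. If $y\in{}^\alpha 2$ and there is a largest $\delta$ with $y(\delta)=1$, put $c(y)=b(y\uhr\delta)(\alpha)$. Otherwise put $c(y)=0$. Given $g$, choose $x$ with $b(x)=1-g$, and let $f$ be $x$ followed by a single $1$ and then by zeros. Then $c(f\uhr\alpha)\neq g(\alpha)$ for all large $\alpha$.
\qedref{vwd}

\section{Failure of weak diamond at a strongly inaccessible cardinal}
\label{secmain}

Consider a sequence $u=\la\alpha\ra\fr\la u_i:i<\ell(u)\ra$, where each $u_i$ is an ultrafilter on $V_\alpha$. Write $\kappa(u)=\alpha$ and $u\uhr i=\la\alpha\ra\fr\la u_k:k<i\ra$. A set $A$ is \textbf{$u$-large} if $A\cap V_\alpha\in u_i$ for every $i<\ell(u)$, and \textbf{$u$-positive} if this holds for some $i<\ell(u)$.

Throughout, $j:V\rightarrow M$ is an elementary embedding with critical point $\kappa$, and $\vec U=\la\kappa\ra\fr\la U_\tau:\tau<\kappa^+\ra$ is a \textbf{measure sequence derived from $j$}. That is, for every $\tau<\kappa^+$ we have $\vec U\uhr\tau\in M$ and
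\[U_\tau=\{A\subseteq V_\kappa:\vec U\uhr\tau\in j(A)\}.\]
We isolate the two properties of such sequences on which the forcing depends.

\begin{definition}[Good sequences]
\label{defgood}
By recursion on $\alpha=\kappa(u)$, call $u$ \textbf{good} if $\alpha$ is strongly inaccessible, $\ell(u)\leq\alpha^+$, and for every $i<\ell(u)$:
\begin{enumerate}
\item[$(\aleph)$] $u_i$ is nonprincipal and $\alpha$-complete, and if $A_z\in u_i$ for all $z\in V_\alpha$, then $u_i$ contains the \textbf{diagonal intersection}
\[\{v\in V_\alpha: v\text{ is good and }v\in A_z\text{ for all }z\in V_{\kappa(v)}\}.\]
\item[$(\beth)$] A set $A\subseteq V_\alpha$ is $(u\uhr i)$-large iff it is $v$-large for $u_i$-almost all $v$.
\end{enumerate}
\end{definition}

By complementation, $(\beth)$ also holds with ``positive'' in place of ``large''. For good $v$ and $w$ we have $v\in V_{\kappa(w)}$ iff $\kappa(v)<\kappa(w)$, and we then say that $v$ is \textbf{below} $w$.

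The sequence $\vec U$ is good, by induction on its initial segments. Indeed, if $\vec U\uhr\tau$ is good then it is good in $M$, since the definition quantifies only over $V_{\kappa+1}\subseteq M$. Clauses $(\aleph)$ and $(\beth)$ for $U_\tau$ now follow from the definition of $U_\tau$, as $j$ fixes the members of $V_\kappa$ and $j(A)\cap V_\kappa=A$ for $A\subseteq V_\kappa$.

\begin{definition}[Radin forcing]
\label{defradin}
Let $\MS$ be the set of good sequences in $V_\kappa$. A \textbf{stem} is a finite set $t\subseteq\MS$ on which $v\mapsto\kappa(v)$ is one-to-one. Write $t^+=t\cup\{\vec U\}$.
\begin{enumerate}
\item[$(\aleph)$] A condition in $R(\vec U)$ is a pair $(t,A)$, where $t$ is a stem and $A\subseteq\MS$ is $u$-large for every $u\in t^+$.
\item[$(\beth)$] $(t',A')$ extends $(t,A)$ if $t\subseteq t'\subseteq t\cup A$ and $A'\subseteq A$.
\end{enumerate}
For a statement $\varphi$, write $t\sforce\varphi$ if some condition $(t,A)$ forces $\varphi$.
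\end{definition}

This is Radin's forcing \cite{Radin}, with the measure one sets of a condition merged into a single set. Conditions with the same stem are compatible, so $t\sforce\varphi$ and $t\sforce\neg\varphi$ never both hold.

Say that $v$ \textbf{fits} $A$ if $v\in A$ and $A$ is $v$-large. Thus, given a condition $(t,A)$ and a stem $t'\supseteq t$, the pair $(t',A)$ is a condition extending $(t,A)$ iff every $v\in t'\setminus t$ fits $A$. If $A$ is $u$-large, then so is the set of sequences that fit $A$, by Definition \ref{defgood}$(\beth)$. Since bounded sets are null, we also have:
\begin{equation}
\label{tail}
\begin{gathered}
\text{if $v$ fits $A$, $\alpha<\kappa(v)$ and $\{w\in A:\kappa(w)>\alpha\}\subseteq A'$,}\\
\text{then $v$ fits $A'$.}
\end{gathered}
\end{equation}

Let $G\subseteq R(\vec U)$ be generic and let $S$ be the union of the stems of its members. Put
\[C=\{\kappa(u):u\in S\},\qquad S_\alpha=\{u\in S:\kappa(u)\leq\alpha\}.\]
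Every finite subset of $S$ is a stem, and if $(t,A)\in G$ then every member of $S\setminus t$ fits $A$. By density, a $\vec U$-large set of $V$ contains all sufficiently high members of $S$, and a $\vec U$-positive set of $V$ contains arbitrarily high members of $S$.

The following facts are due to Radin \cite{Radin} and Mitchell \cite{Mitchell}; see \cite[Section 5]{Gitik}. Section \ref{secfacts} proves them for the presentation above.

\begin{facts}
\label{facts}
\leavevmode
\begin{enumerate}
\item (The Prikry property.) For every stem $t$ and every statement $\varphi$, either $t\sforce\varphi$ or $t\sforce\neg\varphi$.
\item $C$ is a club subset of $\kappa$.
\item $\kappa$ is strongly inaccessible in $V[G]$.
\end{enumerate}
\end{facts}

We say that a property holds for all \textbf{sufficiently large} finite $s\subseteq X$ if there is a finite $s_0\subseteq X$ such that it holds for every finite $s$ with $s_0\subseteq s\subseteq X$. The next lemma uses only the first of the three facts.

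\begin{lemma}[Truth is a limit]
\label{limit}
Let $\varphi(z)$ be a formula of the forcing language. There is a stem $t\subseteq S$ such that, for every $\alpha<\kappa$ and every ground model $z\in V_{\alpha+\omega}$, all sufficiently large finite $s\subseteq S_\alpha$ satisfy
\[V[G]\models\varphi(z)\iff t\cup s\sforce\varphi(z).\]
\end{lemma}

\pf
Work first in $V$, with an arbitrary stem $t$. Whenever $t\cup s$ is a stem and $z\in V_\kappa$, choose a condition $(t\cup s,A_{s,z})$ which decides $\varphi(z)$. Let
\[A^t=\{v\in\MS: v\in A_{s,z}\text{ for all such }s,z\in V_{\kappa(v)}\}.\]
For $u\in t^+$ every $A_{s,z}$ is $u$-large, hence so is $A^t$. Thus $(t,A^t)$ is a condition, compatible with every condition whose stem is $t$. By genericity we can fix $t$ with $(t,A^t)\in G$.

Given $\alpha$ and $z$, choose $(r,B)\in G$ which decides $\varphi(z)$, with $t\subseteq r$. Let $s$ be any finite set with $r\cap S_\alpha\subseteq s\subseteq S_\alpha$. The members of $s\setminus r$ fit $B$, so
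\[(r\cup s,B)\text{ extends }(r,B).\]
Each $v\in r\setminus(t\cup s)$ fits $A^t$ and has $\kappa(v)>\alpha$. Every $w\in A^t$ with $\kappa(w)>\alpha$ lies in $A_{s,z}$, because $s,z\in V_{\kappa(w)}$. So $v$ fits $A_{s,z}$ by \eqref{tail}, and
\[(r\cup s,A_{s,z})\text{ extends }(t\cup s,A_{s,z}).\]
The two extensions have the same stem, so they are compatible. Hence $(t\cup s,A_{s,z})$ decides $\varphi(z)$ as $(r,B)$ does, that is, correctly.
\qedref{limit}

\begin{theorem}[An inaccessible without weak diamond]
\label{mt}
Let $\vec U$ be a measure sequence of length $\kappa^+$ derived from $j:V\rightarrow M$. Suppose that $\vec U\in M$ and $M\models 2^\kappa=2^{\kappa^+}$. Then in $V[G]$ the cardinal $\kappa$ is strongly inaccessible and $\Phi_\kappa$ fails.
\end{theorem}

\pf
Inaccessibility is Fact \ref{facts}(3). In $V$, fix a function $E$ on ${}^{<\kappa}2$ which, for each $\alpha<\kappa$, maps ${}^\alpha 2$ into $\power(\alpha^+\times V_\alpha)$, and onto this set whenever the cardinalities permit. Since $M\models 2^\kappa=2^{\kappa^+}$, the function $j(E)$ maps ${}^\kappa 2$ onto $\power(\kappa^+\times V_\kappa)\cap M$.

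Define $c:{}^{<\kappa}2\rightarrow 2$ in $V[G]$ as follows. If $u\in S$ and $y\in{}^{\kappa(u)}2\cap V$, let
\[c(y)=1\iff(\ell(u),s)\in E(y)\text{ for all sufficiently large finite }s\subseteq S\cap V_{\kappa(u)}.\]
For all other $y$ let $c(y)=0$.

Let $g\in{}^\kappa 2\cap V[G]$, with name $\dot g$. Take $t$ from Lemma \ref{limit} for the formula $\dot g(z)=0$, and define in $V$
\[Z=\{(u,s)\in\MS\times V_\kappa: t\cup s\cup\{u\}\sforce\dot g(\kappa(u))=0\}.\]
For $u\in S$ we have $S_{\kappa(u)}=(S\cap V_{\kappa(u)})\cup\{u\}$, so the lemma gives
\[g(\kappa(u))=0\iff(u,s)\in Z\text{ for all sufficiently large finite }s\subseteq S\cap V_{\kappa(u)}.\]

As $\vec U\in M$, the set $\{(\tau,s)\in\kappa^+\times V_\kappa:(\vec U\uhr\tau,s)\in j(Z)\}$ belongs to $M$. It is therefore $j(E)(f)$ for some $f\in{}^\kappa 2\cap V$. Let $B$ be the set of $u\in\MS$ such that, for all $s\in V_{\kappa(u)}$,
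\[(u,s)\in Z\iff(\ell(u),s)\in E(f\uhr\kappa(u)).\]
Since $j(f)\uhr\kappa=f$, we have $\vec U\uhr\tau\in j(B)$ for every $\tau<\kappa^+$. So $B$ is $\vec U$-large, and it contains all sufficiently high $u\in S$. For these $u$,
\[c(f\uhr\kappa(u))=1\iff g(\kappa(u))=0.\]
Thus $c(f\uhr\alpha)\neq g(\alpha)$ on an end segment of the club $C$. As $g$ was arbitrary, $c$ witnesses $\neg\Phi_\kappa$.
\qedref{mt}

\section{The classical facts about Radin forcing}
\label{secfacts}

We derive Facts \ref{facts} from two lemmas. The first is the familiar core of the proof of the Prikry property, see \cite{Gitik}. The second takes the place of the usual analysis of dense sets by fat trees, in the spirit of the rank arguments for Hechler forcing in \cite{BD}.

\begin{lemma}[Removing a point]
\label{remove}
Let $t$ be a stem, let $u\in t^+$, and let $X\subseteq\MS$ be $u$-positive. If $t\cup\{v\}\sforce\varphi$ for every $v\in X$, then $t\sforce\varphi$.
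\end{lemma}

\pf
For $v\in X$ choose a condition $(t\cup\{v\},A_v)$ which forces $\varphi$. Fix $i$ with $X\cap V_{\kappa(u)}\in u_i$, and let
\[B=\{w\in V_{\kappa(u)}: w\in A_v\text{ for $u_i$-almost all }v\}.\]
Using a diagonal intersection, shrink $X$ to a member of $u_i$ so that each $v\in X$ is above $t\cap V_{\kappa(u)}$ and satisfies $A_v\cap V_{\kappa(v)}=B\cap V_{\kappa(v)}$. Then $B$ is $r$-large for each $r\in t$ below $u$. It is also $v$-large for each $v\in X$, hence $(u\uhr i)$-large. Let $A$ be the set of $w\in\MS$ such that:
\begin{enumerate}
\item[$(a)$] $w\in A_v$ for every $v\in X$ below $w$.
\item[$(b)$] If $w$ is below $u$, then $w$ fits $B$, or $w\in X$, or $X$ is $w$-positive.
\end{enumerate}

We check that $A$ is $r$-large for each $r\in t^+$. Clause $(a)$ defines a diagonal intersection of $r$-large sets. If $r$ is above $u$ then $(b)$ is vacuous almost everywhere, and if $r$ is below $u$ then almost every $w$ fits $B$. For $r=u$, Definition \ref{defgood}$(\beth)$ shows that the three alternatives of $(b)$ hold $u_k$-almost everywhere for $k<i$, $k=i$ and $k>i$ respectively. So $(t,A)$ is a condition.

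Suppose that an extension $(t',A')$ of $(t,A)$ forces $\neg\varphi$. Let $r$ be the lowest member of $(t')^+$ for which $X$ is $r$-positive; it exists because $X$ is $u$-positive. Some member of $X$ fits $A'$ and lies below $r$ and above $t'\cap V_{\kappa(r)}$. Add it to $t'$. Now $t'\cap X$ has a lowest member $v$, and $X$ is not $w$-positive for any $w\in t'$ below $v$.

Let $w\in t'\setminus(t\cup\{v\})$, so that $w$ fits $A$. If $w$ is below $v$, then it fits $B$ by $(b)$, and hence it fits $A_v$. If $w$ is above $v$, then it fits $A_v$ by $(a)$ and \eqref{tail}. So $(t',A_v)$ extends $(t\cup\{v\},A_v)$, and $t'\sforce\varphi$. This contradicts $t'\sforce\neg\varphi$. Therefore $(t,A)$ forces $\varphi$.
\qedref{remove}

\begin{lemma}[Induction on stems]
\label{induction}
A set $W$ of stems contains every stem, provided that:
\begin{enumerate}
\item[$(a)$] Every condition has an extension whose stem is in $W$.
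\item[$(b)$] A stem $t$ is in $W$ whenever $\{v\in\MS:t\cup\{v\}\in W\}$ is $u$-positive for some $u\in t^+$.
\end{enumerate}
\end{lemma}

\pf
Suppose that $t$ is a stem outside $W$. Whenever $t\cup s$ is a stem outside $W$, the set $A_s=\{v\in\MS:t\cup s\cup\{v\}\notin W\}$ is $u$-large for all $u\in t^+$, by $(b)$. Let $A$ be the diagonal intersection of these sets, so that $(t,A)$ is a condition. Given an extension $(t',A')$, add the members of $t'\setminus t$ to $t$ in increasing order. At each step the stem stays outside $W$. So $t'\notin W$, contrary to $(a)$.
\qedref{induction}

\par\noindent\emph{Proof of Facts \ref{facts}}. \newline
(1) Apply Lemma \ref{induction} to the set of stems $t$ with $t\sforce\varphi$ or $t\sforce\neg\varphi$. Clause $(a)$ is clear. Clause $(b)$ follows from Lemma \ref{remove}, since one of the two parts of a partition of a positive set is positive.

\smallskip
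(2) We have already noted that $C$ is unbounded. Let $(t,A)$ be a condition, and let $\alpha<\kappa$ be a limit ordinal which is not $\kappa(u)$ for any $u\in t$. Choose $\beta<\alpha$ so that no $u\in t$ has $\kappa(u)\in(\beta,\alpha]$. Removing from $A$ all $v$ with $\kappa(v)\in(\beta,\alpha]$ leaves a condition, which forces $C\cap(\beta,\alpha]=\emptyset$. By density, $C$ is closed.

\smallskip
(3) For regularity, let $\dot h$ name a function from some $\delta<\kappa$ into $\kappa$. Fix $\xi<\delta$, and let $W$ be the set of stems $t$ such that, for all large $\tau<\kappa^+$,
\begin{equation}
\label{bound}
t\cup\{u\}\sforce\dot h(\xi)<\kappa(u)\quad\text{for $U_\tau$-almost all }u.
\end{equation}
The stem of any condition which decides $\dot h(\xi)$ is in $W$, so clause $(a)$ of Lemma \ref{induction} holds.

For clause $(b)$, suppose that $X=\{v:t\cup\{v\}\in W\}$ is $r$-positive, where $r\in t^+$. Since $|X|\leq\kappa$, every large $\tau<\kappa^+$ satisfies \eqref{bound} for all the stems $t\cup\{v\}$ with $v\in X$. If $r=\vec U$, then $X$ is also $(\vec U\uhr\tau)$-positive for large $\tau$. For such $\tau$, Definition \ref{defgood} shows that $U_\tau$-almost every $u$ lies above $t$ and has these properties:
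\begin{itemize}
\item $t\cup\{u\}\cup\{v\}\sforce\dot h(\xi)<\kappa(u)$ for all $v\in X\cap V_{\kappa(u)}$.
\item $X\cap V_{\kappa(u)}$ is $r$-positive if $r\in t$, and $u$-positive if $r=\vec U$.
\end{itemize}
Lemma \ref{remove}, applied to the stem $t\cup\{u\}$, now gives \eqref{bound} for $t$. Hence $W$ contains every stem.

There are only $\kappa$ pairs $(t,\xi)$, so one $\tau<\kappa^+$ satisfies \eqref{bound} for all of them. By a diagonal intersection, $U_\tau$ contains the set $Y$ of all $u$ such that $\kappa(u)>\delta$ and
\[s\cup\{u\}\sforce\dot h(\xi)<\kappa(u)\quad\text{for all $\xi<\delta$ and all stems }s\in V_{\kappa(u)}.\]
Take $t$ from Lemma \ref{limit} for the formula $\dot h(\xi)<\alpha$, with $z=(\xi,\alpha)$. Choose $u\in S\cap Y$ above $t$, and let $\alpha=\kappa(u)$. Then $t\cup s\sforce\dot h(\xi)<\alpha$ for every $\xi<\delta$ and every finite $s\subseteq S_\alpha$ containing $u$. By the lemma, $h$ is bounded by $\alpha$. So $\kappa$ is regular in $V[G]$.

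Finally, fix $\alpha<\kappa$. By Lemma \ref{limit} for the formula $z\in\dot x$, each $x\subseteq\alpha$ in $V[G]$ is computed from $S_\alpha$ and a ground model subset of
\[\alpha\times[\{v\in\MS:\kappa(v)\leq\alpha\}]^{<\omega},\]
namely the set of pairs $(\xi,s)$ with $t\cup s\sforce\xi\in\dot x$. There are fewer than $\kappa$ such subsets in $V$. Hence $2^{|\alpha|}<\kappa$ in $V[G]$.
\qedref{facts}

\section{Conclusions and open problems}

In the model of Theorem \ref{mt}, $\Psi_\kappa$ holds by Theorem \ref{vwd} while $\Phi_\kappa$ fails, so the separation obtained in \cite{BGH} is recovered. The assumptions $\vec U\in M$ and $M\models 2^\kappa=2^{\kappa^+}$ were used only to find the code $f$.

The question on weakly inaccessible cardinals which closes \cite{BGH} was answered by Garti and Shelah in \cite{GS}. As far as we know, the following questions from \cite{GS} remain open.

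\begin{question}
Can $\Phi_\kappa$ fail at a weakly compact cardinal? Can it fail at a strongly inaccessible cardinal below which {\rm GCH} holds?
\end{question}

For the first of these a different forcing is needed, since $\Diamond_\kappa$ holds in every extension by Radin forcing at $\kappa$ in which $\kappa$ is weakly compact, \cite{BNZ1}.

\end{document}
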